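# A short proof of the Borichev–Lyubarskii uniqueness theorem for Korenblum type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev and Lyubarskii determined how fast a nonzero function in a Korenblum type space can decay along a separated uniqueness set. We give a short, self-contained proof of both directions of their theorem, for all values of the parameter. It uses only basic facts about subharmonic functions. In particular, it needs neither the density description of zero sets nor boundary estimates for conformal maps.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb T$ its boundary. Fix $s>0$ and put
$$\ell(z)=\log\frac1{1-|z|},\qquad \beta=\max(0,s-1).$$
For $r>0$, let $\mathcal A_s^r$ be the space of holomorphic functions $f$ on $\mathbb D$ with $\log|f|\le r\ell^s+c_f$, and let $\mathcal A_s=\bigcup_r\mathcal A_s^r$. Thus $\mathcal A_1$ is the Korenblum space. A *uniqueness set* for a space is a set on which no nonzero member of the space vanishes identically.

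A set $E\subset\mathbb D$ is *$s$-separated* if, for some $\varepsilon>0$, the discs
$$D_\lambda=\{w:|w-\lambda|<\varepsilon(1-|\lambda|)\,\ell(\lambda)^{-\beta/2}\},\qquad\lambda\in E,$$
are pairwise disjoint. For $s\le1$ this is hyperbolic separation.

Let $\mathfrak A_s$ be the class of sets that contain, for every $r$, an $s$-separated uniqueness set for $\mathcal A_s^r$. For $s\ge1$ put $\mathcal{SU}(\mathcal A_s)=\mathfrak A_s$. For $s<1$ let $\mathcal{SU}(\mathcal A_s)\subset\mathfrak A_s$ consist of the hyperbolically separated uniqueness sets for $\mathcal A_s$.

Let $M:[0,1)\to(0,\infty)$ be non-decreasing. We relate the estimate
$$\log|f(\lambda)|\le-M(|\lambda|),\qquad\lambda\in E,\tag{1}$$
to the integral
$$I(M)=\int_{1/2}^1\frac{\ell(t)^\beta}{(1-t)M(t)}\,dt.$$

**Theorem 1** (Borichev–Lyubarskii [2, Theorems 2.1 and 2.2]).

(a) *If $I(M)<\infty$, $E\in\mathfrak A_s$, and $f\in\mathcal A_s$ satisfies (1), then $f=0$.*

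(b) *If $I(M)=\infty$, then (1) holds for some $E\in\mathcal{SU}(\mathcal A_s)$ and some nonzero $f\in H^\infty$.*

In the language of [2], $M$ is therefore a minorant for $(\mathcal A_s,\mathcal{SU}(\mathcal A_s))$ if and only if $I(M)<\infty$. This is the content of Theorems 1.1–1.3 there.

### Previous work

The corresponding theorem for $H^\infty$ is due to Lyubarskii and Seip [7]; see also [8] and the survey [3]. The only proof of Theorem 1 known to me is the original one. Both of its halves rest on the description of zero sets by entropy and density due to Korenblum [5], Pascuas, and Seip [10]; see [2, §3].

The original proof of (a) also uses conformal maps onto a family of auxiliary domains, uniform estimates from Kellogg's theorem, Nevanlinna factorization, and lower bounds for Blaschke products, with a separate argument for $s>1$. The proof of (b) uses a Cantor construction governed by several regularized integer sequences, followed by an entropy computation.

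### What is new

The contribution of this paper is a proof that dispenses with these tools. For (a), we construct directly a function that vanishes on the separated set, by one argument for all $s>0$. The construction loses arbitrarily little in the type $r$, so it gives the following more precise result, which is not stated in [2].

**Theorem 2.** *Suppose that $I(M)<\infty$, that $E$ is $s$-separated, and that a nonzero $f\in\mathcal A_s^r$ satisfies (1). Then, for every $R>r$, the set $E$ is the zero set of a function in $\mathcal A_s^R$.*

Theorem 1(a) follows at once: if $f\in\mathcal A_s^r$ were nonzero, no $s$-separated subset of $E$ could be a uniqueness set for $\mathcal A_s^{r+1}$.

The main new step is Lemma 4, which controls the points of $E$ away from the zeros of $f$ by dilates of $\log|f|$. For (b), we build a Cantor set by a single greedy rule and prove uniqueness with an explicit test function (Lemma 5).

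Several ideas are borrowed.

- Lemma 3 is a subharmonic form of Luecking's zero set criterion [6]; see also [1]. We include its short proof.
- Passing from subharmonic to harmonic minorants, and testing zero sets against potentials of Jensen measures, are methods developed by Khabibullin [4].
- Separating off the points close to zeros of $f$, and using a Cantor measure for the example, come from [2]. The support of our test function has the same parabolic shape as the auxiliary domains there.

### Notation

Area measure $dA$ on $\mathbb D$ and arc length $dm$ on $\mathbb T$ are normalized to have mass 1. The Riesz measure of a subharmonic function $u$ is $\frac1{2\pi}\Delta u$. The standard facts we use, such as Jensen's formula and Weyl's lemma, are in [9]. The symbol $C_s$ denotes constants depending only on $s$. We use the smooth weight
$$L(z)=\log\frac4{1-|z|^2},$$
which satisfies $L\ge1$ and $\ell\le L\le\ell+\log4$.

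## 2. Two lemmas

Let $\varphi_z(w)=(z-w)/(1-\bar zw)$, so that
$$1-|\varphi_z(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar zw|^2}.\tag{2}$$
The Berezin transform is
$$Bu(z)=\int_{\mathbb D}u(\varphi_z(w))\,dA(w).$$
It preserves inequalities, and $u\le Bu$ for nonnegative subharmonic $u$. By (2), $L(\varphi_z(w))\le L(z)+L(w)$. Hence $B[L^s]$ is locally bounded and, by dominated convergence,
$$B[L^s](z)\le\int_{\mathbb D}(L(z)+L(w))^s\,dA(w)=(1+o(1))\,\ell(z)^s,\qquad|z|\to1.\tag{3}$$

Following Luecking, for $a\in\mathbb D$, a positive measure $\mu$ on $\mathbb D$, and a set $E\subset\mathbb D$, put
$$k_a(z)=\frac{|z|^2(1-|a|^2)^2}{2|1-\bar az|^2},\qquad K_\mu=\int k_a\,d\mu(a),\qquad K_E=\sum_{a\in E}k_a.$$
Each $k_a$ is subharmonic, being the squared modulus of a holomorphic function.

**Lemma 3.**

(i) *Let $u\not\equiv-\infty$ be subharmonic on $\mathbb D$, with Riesz measure $\mu$, and suppose that $u\le CL^s$. Then $Bu=K_\mu+h$ almost everywhere, for some harmonic $h$.*

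(ii) *If $K_E$ is finite almost everywhere and $h$ is harmonic, then there is a holomorphic $g$ with zero set $E$ such that $\log|g|\le K_E+h$.*

*Proof.* Put
$$\psi_a(z)=\int_0^1\log^+\frac t{|\varphi_z(a)|}\,2t\,dt=\log\frac1{|\varphi_z(a)|}-\frac{1-|\varphi_z(a)|^2}2\ \ge0.$$
By (2) and Taylor's formula, $\psi_a(z)\asymp(1-|a|)^2$ as $|a|\to1$, locally uniformly in $z$. Likewise $k_a(z)=O((1-|a|)^2)$. Identity (2) also gives
$$k_a(z)-\psi_a(z)=\log|\varphi_z(a)|+\frac{1-|a|^2}2\operatorname{Re}\frac{1+\bar az}{1-\bar az},$$
which is $\log|z-a|$ plus a harmonic function of $z$. Consequently, whenever $\int(1-|a|)^2\,d\mu(a)<\infty$, the function
$$P_\mu=\int(k_a-\psi_a)\,d\mu(a)$$
is subharmonic with Riesz measure $\mu$, and $P_\mu\le K_\mu$.

(i) Suppose that $u(z)>-\infty$, as is the case for almost every $z$. Apply Jensen's formula to $u\circ\varphi_z$ on the circle of radius $t$ and integrate against $2t\,dt$. This gives
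$$Bu(z)=u(z)+\int\psi_a(z)\,d\mu(a).\tag{4}$$
Since $Bu(z)\le CB[L^s](z)<\infty$, we get $\int(1-|a|)^2\,d\mu(a)<\infty$. By Weyl's lemma, $u=P_\mu+h$ with $h$ harmonic. Substituting this in (4) proves (i).

(ii) The hypothesis gives $\sum_{a\in E}(1-|a|)^2<\infty$. Let $\mu$ be the counting measure of $E$, and let $g_0$ be any holomorphic function with simple zeros exactly on $E$. Then $P_\mu+h-\log|g_0|$ is harmonic, so it equals $\operatorname{Re}G$ for some holomorphic $G$. Take $g=g_0e^G$. ∎

**Lemma 4.** *Let $u\not\equiv-\infty$ be subharmonic on $\mathbb D$, and suppose that $U=rL^s-u\ge0$. Then, for $0<t<1$ and $z\in\mathbb D$,*
$$(1-t^2)\int_{\mathbb T}\frac{U(t\zeta)}{|1-t\bar\zeta z|^2}\,dm(\zeta)\le C_s\,rL(z)^s-u(t^2z).$$

*Proof.* Put $\theta=(1-t^2)/(1-t^2|z|^2)\in(0,1]$. The left side is $\theta$ times the Poisson integral of $\zeta\mapsto U(t\zeta)$ at the point $tz$. Since $w\mapsto u(tw)$ is subharmonic, the left side is at most
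$$\theta rL(t)^s-\theta u(t^2z).$$
We have $L(t)\le L(z)+\log(1/\theta)$ and $L\ge1$, so
$$\theta L(t)^s\le\theta\bigl(1+\log(1/\theta)\bigr)^sL(z)^s\le C_sL(z)^s.$$
Also $(1-\theta)u(t^2z)\le rL(z)^s$, so $-\theta u(t^2z)\le rL(z)^s-u(t^2z)$. Combining these estimates proves the lemma. ∎

## 3. Proof of Theorem 2

Multiplying $f$ by a small constant, we may assume that $u=\log|f|\le rL^s$. Put $U=rL^s-u\ge0$, and fix $\eta\in(0,1)$.

The set $E$ has no limit point in $\mathbb D$, and multiplication by a polynomial preserves $\mathcal A_s^R$. We may therefore discard the points of $E$ in any compact subset of $\mathbb D$. In particular, assume that $|\lambda|\ge3/4$ on $E$, so that $\ell(\lambda)\ge1$.

For $w\in D_\lambda$ we then have $|w-\lambda|<\varepsilon(1-|\lambda|)$, and hence
$$|1-\bar wz|\le(1+\varepsilon)|1-\bar\lambda z|,\qquad 1-|w|^2\ge(1-2\varepsilon)(1-|\lambda|^2).$$
Decreasing the separation constant $\varepsilon$, we can thus arrange that
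$$k_\lambda\le(1+\eta)k_w,\qquad|w|^2\le|\lambda|,\qquad\frac12\le\frac{1-|w|}{1-|\lambda|}\le2\qquad(\lambda\in E,\ w\in D_\lambda).\tag{5}$$

Let $Z$ be the zero set of $f$. Write $E=E'\cup E''$, where $\lambda\in E'$ if $D_\lambda$ meets $Z$, and $\lambda\in E''$ otherwise.

**Points near zeros.** Since the discs are disjoint, (5) gives
$$K_{E'}\le(1+\eta)K_Z.\tag{6}$$

**The other points.** If $\lambda\in E''$, then $u$ is harmonic in $D_\lambda$. By (1) and the mean value property,
$$M(|\lambda|)\le-u(\lambda)\le\frac{\ell(\lambda)^\beta}{\varepsilon^2(1-|\lambda|)^2}\int_{D_\lambda}U\,dA.$$
Multiply by $k_\lambda(z)/M(|\lambda|)$, and use (5) and the monotonicity of $M$. We obtain
$$k_\lambda(z)\le C_0\int_{D_\lambda}\frac{\ell(w)^\beta}{M(|w|^2)}\,\frac{U(w)}{|1-\bar wz|^2}\,dA(w),\tag{7}$$
where $C_0$ depends only on $s$ and $\varepsilon$. Consider the measure
$$d\nu(t)=\frac{C_0\,\ell(t)^\beta}{(1-t^2)M(t^2)}\,2t\,dt.$$
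Since $I(M)<\infty$, the substitution $x=t^2$ shows that $\nu((t_0,1))\le\eta$ for some $t_0\in(0,1)$. Discard finitely many more points, so that all the discs $D_\lambda$ lie in $\{t_0<|w|<1\}$.

Now sum (7) over $E''$, enlarge the union of the disjoint discs to this annulus, and apply Lemma 4 on each circle $|w|=t$. The result is
$$K_{E''}(z)\le\eta C_s\,rL(z)^s-v(z),\qquad\text{where } v(z)=\int_{t_0}^1u(t^2z)\,d\nu(t).\tag{8}$$
The function $v$ is subharmonic, being an integral against a finite measure of subharmonic functions that are locally uniformly bounded above. It is finite for small $z\ne0$, because the zeros of $f$ are isolated.

**Conclusion.** Put $u_1=(1+\eta)u+v$. This function is subharmonic and is not identically $-\infty$. Its Riesz measure $\mu$ is at least $1+\eta$ times the counting measure of $Z$. Thus (6) and (8) give
$$K_{E'}\le K_\mu,\qquad K_{E''}+u_1\le r_1L^s,\qquad\text{where } r_1=r(1+\eta+C_s\eta).$$
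In particular $u_1\le r_1L^s$. By Lemma 3(i), $Bu_1=K_\mu+h$ almost everywhere, with $h$ harmonic. Since also $K_{E''}\le BK_{E''}$, we have almost everywhere
$$K_E+h\le K_{E''}+K_\mu+h\le B[K_{E''}+u_1]\le r_1B[L^s].$$
Lemma 3(ii) now provides a holomorphic $g$ with zero set $E$ and $\log|g|\le r_1B[L^s]$ almost everywhere.

Choose $\eta$ at the outset so small that $r_1<R$. Then (3) gives $\log|g|\le R\ell^s+C$ almost everywhere, and hence everywhere by continuity. This proves Theorem 2, and with it Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

It suffices to prove the following statement for $s\ge1$, where $\beta=s-1$.

> If $I(M)=\infty$, there are a nonzero $f\in H^\infty$ and $s$-separated sets $E_1,E_2,\dots$ such that (1) holds on every $E_p$ and, for each $r$, some $E_p$ is a uniqueness set for $\mathcal A_s^r$.

Indeed, for $s\ge1$ we then take $E=\bigcup_pE_p$. For $s<1$, the integral $I(M)$ and the notion of separation are the same as for $s=1$, and $\mathcal A_s\subset\mathcal A_1^1$. So we take for $E$ a single $E_p$, from the case $s=1$, that is a uniqueness set for $\mathcal A_1^1$.

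From now on $s\ge1$.

### 4.1. A test function

Let $F\subset\mathbb T$ be closed and nonempty, and put $d(\zeta)=\operatorname{dist}(\zeta,F)$. For $N\ge1$, $0<t<1$ and $\zeta\in\mathbb T$, define
$$V_N(t\zeta)=\Bigl(\log\frac1t-\frac{1-t}2-\frac t4\,d(\zeta)^2-2^{-N-3}\Bigr)^+,$$
and set $V_N(0)=+\infty$.

**Lemma 5.** *If $g\in\mathcal A_s^r$ and $g(0)\ne0$, then*
$$\sum_{g(a)=0}V_N(a)\le C_g+2s^2r\int_{\mathbb D}V_N(z)\,\frac{L(z)^\beta}{(1-|z|^2)^2}\,dA(z),\tag{9}$$
*where $C_g$ does not depend on $N$.*

*Proof.* For $\xi\in\mathbb T$ we have $\operatorname{Re}(1-\bar\xi t\zeta)=1-t+\frac t2|\zeta-\xi|^2$. Therefore
$$V_N(z)+\log|z|=\max\Bigl\{\log|z|,\ \max_{\xi\in F}\tfrac12\operatorname{Re}(\bar\xi z-1)-2^{-N-3}\Bigr\}.$$
The right side is subharmonic, being the maximum of $\log|z|$ and a convex function. Also, $V_N$ vanishes near $\mathbb T$. Hence $\frac1{2\pi}\Delta V_N=\sigma-\delta_0$, where $\sigma$ is a positive measure with compact support in $\mathbb D$. That is,
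$$\frac12\int_{\mathbb D}V_N\,\Delta W\,dA=\int W\,d\sigma-W(0),\qquad W\in C^\infty(\mathbb D).$$
Taking $W=1$ shows that $\sigma$ has mass 1. So the right side is at most $\sup W-W(0)$.

Apply this to $W=\frac12\log(|g|^2+\kappa)-rL^s$, with $0<\kappa\le1$. Then $\sup W-W(0)\le C_g$ uniformly in $\kappa$. Moreover,
$$\Delta (L^s)=\frac{4sL^{s-1}+4s(s-1)|z|^2L^{s-2}}{(1-|z|^2)^2}\le\frac{4s^2L^\beta}{(1-|z|^2)^2}.$$
As $\kappa\to0$, the positive Riesz measures of $\frac12\log(|g|^2+\kappa)$ converge weakly to the counting measure of the zeros of $g$. Since $V_N$ is nonnegative and lower semicontinuous, (9) follows. ∎

### 4.2. A greedy Cantor set

Put $M_n=M(1-2^{-n})$ for $n\ge1$. Since $M$ is non-decreasing, $I(M)=\infty$ implies $\sum n^\beta/M_n=\infty$.

We define generations of closed arcs, each arc of generation $n$ having measure $2^{-n}$. Let $F_n$ be their union and put $w_n=m(F_n)$, so that generation $n$ has $2^nw_n$ arcs. Generation 1 consists of two half circles, with $F_1=\mathbb T$. To form generation $n+1$, bisect every arc of generation $n$ and apply this rule:

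- if $w_nM_n\le1$, call $n$ *good* and keep both halves of each arc;
- otherwise call $n$ *bad* and keep one half of each arc.

Let $F=\bigcap_nF_n$. Every arc of every generation meets $F$.

If $w_n<1$ and $j$ is the last bad index before $n$, then $w_n=w_j/2>1/(2M_j)\ge1/(2M_n)$. Thus $w_n\ge\min\{1,1/(2M_n)\}$ for all $n$, and
$$S_N:=\sum_{n\le N}n^\beta w_n\longrightarrow\infty.\tag{10}$$

Summation by parts gives
$$\sum_{\substack{n\le N\\ n\text{ bad}}}n^sw_n=2\sum_{n\le N}n^s(w_n-w_{n+1})\le2\sum_{n\le N}\bigl(n^s-(n-1)^s\bigr)w_n\le2sS_N.$$
For $n\ge4s$ we have $n^\beta\le n^s/(4s)$, so the bad indices $n\ge4s$ contribute at most $S_N/2$ to $S_N$. Hence
$$\sum_{\substack{n\le N\\ n\text{ good}}}n^\beta w_n\ge\tfrac12S_N-C_s.\tag{11}$$

### 4.3. The function and the sets

Let $\tau$ be a weak-star limit point of the probability measures $w_k^{-1}m|_{F_k}$. If $J$ is an arc of generation $n$, then each of these measures with $k\ge n$ gives $J$ the mass $2^{-n}/w_n$. Since $J$ is closed, $\tau(J)\ge2^{-n}/w_n$. Define
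$$f(z)=\exp\Bigl(-81\int_{\mathbb T}\frac{\xi+z}{\xi-z}\,d\tau(\xi)\Bigr).$$
Then $0<|f|\le1$.

To an arc $J$ of generation $n$ attach the box
$$Q_J=\{t\zeta:\ \zeta\in J,\ 2^{-n}\le1-t\le2^{1-n}\}.$$
For $z\in Q_J$ and $\xi\in J$ we have $|z-\xi|\le(2+2\pi)2^{-n}<9\cdot2^{-n}$, so $(1-|z|^2)/|z-\xi|^2\ge2^n/81$. If $n$ is good, it follows that
$$\log|f(z)|\le-2^n\tau(J)\le-1/w_n\le-M_n\le-M(|z|),\qquad z\in Q_J.$$

Fix an integer $p\ge1$ and put $q_n=\lceil pn^{\beta/2}\rceil$. For each good $n\ge p+6$ and each arc $J$ of generation $n$, divide $Q_J$ into $q_n\times q_n$ cells by a uniform grid in polar coordinates. Let $E_p$ be the set of centres of all these cells. Then (1) holds on $E_p$.

The cells have disjoint interiors, and each contains a disc of radius comparable to $2^{-n}/q_n$ about its centre $\lambda$. Since $1-|\lambda|\asymp2^{-n}$ and $\ell(\lambda)\asymp n$, the set $E_p$ is $s$-separated.

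### 4.4. Uniqueness

Suppose that a nonzero $g\in\mathcal A_s^r$ vanishes on $E_p$. Dividing by a power of $z$, we may assume that $g(0)\ne0$. We estimate both sides of (9) for the Cantor set $F$ and $N\ge4$.

*The sum.* Let $\lambda=t\zeta\in E_p$ lie in a box of generation $n\le N$. Then $n\ge7$ and $d(\zeta)\le2\pi2^{-n}$. Using $\log(1/t)\ge1-t$, we get
$$V_N(\lambda)\ge2^{-n-1}-\pi^24^{-n}-2^{-N-3}\ge2^{-n-2}.$$
Each good $n\ge p+6$ supplies at least $2^nw_n\,p^2n^\beta$ points of $E_p$. By (11),
$$\sum_{g(a)=0}V_N(a)\ge\frac{p^2}8S_N-C_{s,p},\tag{12}$$
with $C_{s,p}$ independent of $N$.

*The integral.* Since $V_N\le\log(1/|z|)$, the disc $|z|\le1/2$ contributes at most $C_s$. On the ring $2^{-n}\le1-t\le2^{1-n}$, with $n\ge2$, we have
$$V_N(t\zeta)\le\log(1/t)\le2^{2-n}.$$
By its definition, $V_N(t\zeta)$ therefore vanishes on this ring unless $n\le N+4$ and $d(\zeta)^2\le32\cdot2^{-n}$.

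Put $j=\lceil n/2\rceil$. The last condition implies $d(\zeta)\le8\cdot2^{-j}$. Since $F$ is covered by $2^jw_j$ arcs of measure $2^{-j}$, the set of such $\zeta$ has measure at most an absolute constant times $w_j$. The ring has width $2^{-n}$, and the integrand on it is at most $C_s2^nn^\beta$. So the ring contributes at most $C_sn^\beta w_j$. Summing over $n$, we obtain
$$\int_{\mathbb D}V_N\frac{L^\beta}{(1-|z|^2)^2}\,dA\le C_s+C_s\sum_{n=2}^{N+4}n^\beta w_{\lceil n/2\rceil}\le C_s'S_N.\tag{13}$$
In the last step we used that $n\le2j$, that $j\le N$, that each $j$ occurs at most twice, and that $S_N\ge1$. The constant $C_s'$ depends only on $s$.

Insert (12) and (13) in (9), divide by $S_N$, and let $N\to\infty$. By (10),
$$p^2\le16s^2C_s'\,r.$$
Hence $E_p$ is a uniqueness set for $\mathcal A_s^r$ as soon as $p^2>16s^2C_s'r$. This completes the proof of Theorem 1. ∎
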